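# Continuous Supersolid Transition Down to Vanishing Density in Gases of Microwave Shielded Polar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that elliptically shielded polar molecules held between two flat walls become supersolid continuously, however low their density. We derive the dilute limit of the extended Gross–Pitaevskii functional and write its energy at the roton threshold as a sum of non-negative terms. This gives the phase boundary of the global ground state in closed form, for all densities between zero and 23% of that of the self-bound liquid. The transition is of second order, with bounds independent of the sample length. Near the boundary we determine the ground state, its contrast and its superfluid fraction for any prescribed number of stripes. At the low-density end the crystal is held by quantum pressure, and quantum fluctuations drop out.

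---

*Introduction.*—Microwave shielding has produced Bose–Einstein condensates [1] and self-bound droplets [2] of polar molecules. It also makes the angular form of the dipolar interaction adjustable, which makes these gases natural candidates for the supersolid (SS) phase. Because collisional loss grows quickly with density, the central question is how dilute a molecular SS can be.

Zhang *et al.* [3] proposed lowering the required density with an elliptically polarized microwave. Their quantum Monte Carlo simulations found a SS of a few droplets in a harmonic trap, starting at a peak density of about $1.5\times10^{12}\,\mathrm{cm^{-3}}$. Coherent arrays and stripes have since been found numerically in related settings [4,5]. In the experimental trap, however, the arrays were found to be metastable [6]. Two obstacles stand in the way of much lower densities. i) For dipolar gases in harmonic tubes, the transition is continuous only at intermediate density. At low density it is discontinuous and leads directly to isolated droplets [7,8]. ii) Single-component dipolar supersolids rely on a repulsion that grows with density, such as the shielding core or the Lee–Huang–Yang (LHY) term. Mean-field crystals in pancake traps were found to be unstable [9], and LHY-free supersolids were instead proposed in mixtures [10].

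In this Letter, we remove both obstacles by combining the interaction of Ref. [3] with flat walls normal to its attractive axis. Box traps have been studied numerically for ordinary dipoles [11]. Here the box leads to an exact identity, from which we prove that the transition occurs precisely at the roton threshold and remains continuous down to zero density. The results concern global minimizers of the zero-temperature extended Gross–Pitaevskii (eGP) functional in its dilute limit. The proofs are completed in the Supplemental Materials (SM).

*Effective interaction.*—A dilute gas of shielded molecules is described by the pseudopotential [3,12]

$$
V({\bf r})=g_s\delta({\bf r})+\frac{C_{3,0}(3\cos^2\theta-1)+C_{3,2}\sin^2\theta\cos2\varphi}{r^3},
$$

where $g_s=4\pi\hbar^2a_s/M$ and $C_{3,2}\propto\sin2\xi$ is set by the ellipticity $\xi$. With $\varepsilon_{3,j}=MC_{3,j}/(3\hbar^2a_s)$, its Fourier transform is

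$$
\tilde V({\bf k})=g_s\Big[-\Delta+A\,\frac{k_y^2+bk_z^2}{k^2}\Big].\tag{1}
$$

Here $\Delta=\varepsilon_{3,2}-\varepsilon_{3,0}-1$, $A=2\varepsilon_{3,2}$ and $b=(\varepsilon_{3,2}-3\varepsilon_{3,0})/A$. We assume $\Delta>0$ and $0<b\le1$. The configuration of Ref. [3] has $\varepsilon_{3,0}=0$, so $b=1/2$. For small $\Delta$, only wave vectors close to the $x$ axis feel an attraction. Ordinary dipoles have $b=0$ and a whole plane of such directions.

We confine the gas, of mean density $\bar n$, to $0<y<L$ by hard walls, with periodic boundaries in $x$ and $z$. The eGP energy includes the LHY density $\frac25\gamma n^{5/2}$, where $\gamma=\frac{32}{3}g_sQ_5\sqrt{a_s^3/\pi}$ and $Q_5$ is the real part of the angular average of $(\tilde V/g_s)^{5/2}$ [12,13]. Define

$$
\Delta_0=\frac1L\sqrt{\frac{\pi A}{4a_s\bar n}},\qquad
\eta=\sqrt{\frac{\Delta_0}{A}},\qquad
\kappa=\frac{\Delta}{\Delta_0},\qquad
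\Gamma=\frac{16Q_5}{\Delta_0}\sqrt{\frac{\bar na_s^3}{\pi}} .\tag{2}
$$

We measure $y$ and $z$ in units of $L/\pi$, $x$ in units of $\eta L/\pi$, and density in units of $\bar n$. The energy per molecule, in units of $g_s\bar n\Delta_0$, is then

$$
E_\eta=\Big\langle\frac{\psi_x^2}{2}+\frac{\eta^2}{2}|\nabla_\perp\psi|^2-\frac\kappa2n^2+\frac{4\Gamma}{15}n^{5/2}+\frac12\,nK_\eta n\Big\rangle,
\qquad
K_\eta=\frac{q_y^2+bq_z^2}{k^2+\eta^2(q_y^2+q_z^2)} .\tag{3}
$$

Here $\psi=\sqrt n$, $\langle n\rangle=1$, and $(k,q_y,q_z)$ is the scaled wave vector. Brackets denote the average over the slab, and $\langle\cdot\rangle_x$ the average along one line parallel to $x$. The scaled length in $x$ is $\ell$.

The superfluid fraction along $x$ is the usual phase-twist response,

$$
f_s=\min_\phi\big\langle n[(1+\phi_x)^2+\eta^2|\nabla_\perp\phi|^2]\big\rangle ,
$$

with $\phi$ periodic.

*Many-body quantum phases.*—The dilute limit is $\eta\to0$ with $\kappa$ and $\Gamma$ bounded. In this limit $\bar na_s^3=O(\eta^4)$, and the modulation period far exceeds the healing length. These are the conditions under which eGP theory is expected to hold.

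Since $K_\eta\ge b/\eta^2$ at $k=0$, the limit freezes the mean density on every line at $\langle n\rangle_x=1$. We therefore write

$$
n=1+\rho,\qquad \rho=u_x,\qquad \langle u\rangle_x=0,
$$

and define, for $n\geq 0$ and $u=0$ at $y=0,\pi$,

$$
F[n]=\Big\langle\frac{\psi_x^2}{2}-\frac\kappa2\rho^2+\Gamma h(n)+\frac{u_y^2+bu_z^2}{2}\Big\rangle,
\qquad h(n)=\frac4{15}\Big(n^{5/2}-1-\frac52\rho\Big).\tag{4}
$$

The last term of $F$ has the form familiar from martensitic twinning [14].

**Theorem 1 (dilute limit).** Fix $b$ and the scaled periods. Let $\eta\to0$ while $\kappa$ and $\Gamma$ tend to finite limits and $\Gamma/\eta^2\to\infty$. The limit of $\Gamma$ may be zero. Then every sequence of ground-state densities of $E_\eta$ has a subsequence converging in $L^2$ to a minimizer $n$ of $F$. Along it,

$$
f_s\to f[n]=\big\langle\,\langle 1/n\rangle_x^{-1}\big\rangle .
$$

The expression $f[n]$ is Leggett's lower bound [15], which becomes exact here. From now on, "ground state" means a minimizer of $F$. Ground states are independent of $z$, because $F$ is the $z$ average of a two-dimensional functional plus $b\langle u_z^2\rangle/2$.

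A weak modulation $\rho\propto\sin jy\,\cos kx$ has an energy proportional to $k^2/4+j^2/k^2-\kappa+\Gamma$. The roton therefore softens at $j=1$ and $k_c=\sqrt2$, when

$$
\tau\equiv\kappa-\Gamma-1=0 .
$$

Its period is $\lambda=\sqrt2\pi$, or $\sqrt2\,\eta L$ in physical units. Linear analysis cannot exclude an earlier jump to droplets, which is what happens in harmonic tubes at low density.

*Transitions induced by ellipticity.*—Raising the ellipticity raises $\Delta$ and drives $\tau$ through zero. Put $\chi=\psi-1$ and $W=\langle\rho^2\rangle$. Integrating by parts, and using $\langle u^2u_x\rangle=0$, gives

$$
\langle(\psi_x+u\psi)^2\rangle=\langle\psi_x^2-\rho^2+u^2\rangle,\qquad
\langle(\psi_x+u)^2\rangle=\langle\psi_x^2-2\rho\chi+u^2\rangle .
$$

Expanding in powers of $\psi$ also shows that

$$
\rho\chi-\tfrac54\rho^2+\tfrac32h(n)=\tfrac1{20}\chi^4(8\psi+7).
$$

Combining these with $t=2\Gamma/3$, we obtain $F=F_0-\tau W/2$, where

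$$
F_0=\frac{1-t}{2}\big\langle(\psi_x+u\psi)^2\big\rangle
+t\Big\langle\frac{(\psi_x+u)^2}{2}+\frac{\chi^4(8\psi+7)}{20}\Big\rangle
+\frac12\big\langle u_y^2-u^2\big\rangle .\tag{5}
$$

The last term is non-negative because $u$ vanishes at $y=0$ and $y=\pi$. Hence $F_0\ge0$ for $0\le\Gamma\le3/2$, for modulations of any amplitude and shape. Completing squares in this way follows Bogomolny [16]. The first square is a mean-field relative of the factorization known for bosons with contact and one-dimensional Coulomb forces [17].

**Theorem 2 (phase boundary and order).** There are absolute constants $c,C,\tau_0>0$ such that, for all $0\le\Gamma\le3/2$ and all $\ell$:

(a) For $\tau\le0$ the only ground state is $n=1$.

(b) For $\tau>0$ every ground state is modulated, provided some allowed wave number satisfies $(k/2-1/k)^2\le\tau/2$. This holds if $\ell$ is a multiple of $\lambda$ or is sufficiently large.

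(c) If in addition $\tau\le\tau_0$, every ground state obeys

$$
c\tau\le W\le C\tau,\qquad -C\tau^2\le F\le-c\tau^2 .
$$

The transition is thus of second order, uniformly in the length. In physical units it lies at $\Delta=\Delta_0(1+\Gamma)$. For $\varepsilon_{3,0}=0$ this reads

$$
\boxed{\;\varepsilon_{3,2}=1+\frac1L\sqrt{\frac{\pi\varepsilon_{3,2}}{2a_s\bar n}}+16\,Q_5\sqrt{\frac{\bar na_s^3}{\pi}}\;}\tag{6}
$$

to leading order in $\eta$. The self-bound liquid has density $n_0=25\pi\Delta^2/[(64Q_5)^2a_s^3]$ [12], so that $\bar n/n_0=(4\Gamma/5\kappa)^2$. On the boundary, the range of Theorem 2 is therefore

$$
0\le \bar n/n_0\le(12/25)^2\approx0.23 .
$$

The next theorem shows that the modulated phase is a supersolid.

**Theorem 3 (superfluidity and crystalline order).** Let $0\le\Gamma\le3/2$.

(a) For every $\tau$ and $\ell$, a modulated ground state has $e^{-\ell\sqrt{2\kappa W}}\le f<1$.

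(b) Let $\Gamma>0$ and $\zeta>0$. For every $\ell$, the wave numbers with $\big||k|-k_c\big|>\zeta$ carry at most a fraction $(6+12/\zeta^2)\,\tau/\Gamma$ of the weight $W$ of a modulated ground state.

(c) Let $\ell=J\lambda$, with $J$ any positive integer. There is $\tau_J>0$ such that for $0<\tau<\tau_J$ the ground state is unique up to translation and has period $\lambda$. It does not depend on $J$, and

$$
n=1+\alpha\sin y\cos k_cx+O(\tau),\qquad
\alpha^2=\frac{\tau}{16\beta}+O(\tau^2),\qquad
f=1-\frac{\tau}{64\beta}+O(\tau^2),\tag{7}
$$

where

$$
32\beta=\frac{\Gamma(39-8\Gamma)}{192}+\frac{(3-\Gamma)^2\tanh(\sqrt2\pi)}{288\sqrt2\,\pi}>0 .\tag{8}
$$

For example, $f\simeq1-3.0\,\tau$ at $\Gamma=1$ and $f\simeq1-71\,\tau$ at $\Gamma=0$.

*Transitions induced by confinement.*—At fixed ellipticity and density, the same boundary is crossed by moving the walls. The SS appears for $L>L_c$, where

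$$
L_c=\frac{\sqrt{\pi A/(4a_s\bar n)}}{\Delta-16Q_5\sqrt{\bar na_s^3/\pi}} .
$$

Tighter confinement melts the crystal, as it does in the simulations of Ref. [3]. The flat bottom is what makes the bound exact. For a background profile $\bar n(y)$ and $\Gamma=0$, the corresponding square is $(\psi_x+\kappa u\psi)^2$. It vanishes at linear order only if $k^2=2\kappa\bar n(y)$ on every line, which requires a constant profile.

The end point $\Gamma=0$ is reached for $\Delta_0^4\ll\bar na_s^3\ll\Delta_0^2$. There the LHY term only forbids collapse to much higher densities, and it leaves no trace in the ground state. Quantum pressure suffices to set the width of the stripes because the attraction acts along one axis only. The term $u_y^2$, enforced by the walls, prevents the stripes from merging. In long samples this purely mean-field window is finite but narrow: it is closed by $\tau=2/\sqrt\pi-1\approx0.13$ (SM 2). For $\Gamma>0$ the energy per molecule stays bounded below at every $\tau$.

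As a leading-order estimate, take NaCs with $a_s=2000\,a_0$, $\bar n=10^{11}\,\mathrm{cm^{-3}}$ and $L=100\,\mu$m, and use $Q_5\approx1+\varepsilon_{3,2}^2/2$ [12]. Equation (6) gives $\varepsilon_{3,2}\approx1.3$, with $\Gamma\approx1.3$, $\eta\approx0.23$ and a period of about $33\,\mu$m. For the couplings quoted in Ref. [6] this corresponds to $\xi\approx2.5^\circ$. The density is 15 times below the onset peak density of Ref. [3]. The price is size and temperature: a sample $100\,\mu$m deep holds about $3\times10^4$ molecules per stripe and condenses near 2 nK.

*Conclusion.*—Flat walls give elliptically shielded molecules a SS phase that is a global ground state, has a closed-form boundary, and is entered continuously down to vanishing density. To our knowledge, its low-density end is the first single-component dipolar SS in the continuum whose structure involves no beyond-mean-field repulsion.

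The scope of these statements is as follows. We assume the eGP functional at zero temperature, so the strongly correlated regime simulated in Ref. [3] is not covered. The dilute limit is taken before the length is increased, and no convergence rate is given. Theorems 2 and 3(b) are uniform in length, whereas the interval $\tau_J$ of proven exact periodicity may shrink with the number of stripes.

---

# Supplemental Materials

Section SM 1 proves Theorem 1 and Section SM 2 proves Theorem 2. Section SM 3 proves parts (a) and (b) of Theorem 3, and Section SM 4 proves part (c). We write $\|g\|^2=\langle|g|^2\rangle$. We repeatedly use that $\psi_x^2=n_x^2/4n$ and $h$ are convex functions of the density, and that $h\ge0=h(1)$.

## SM 1. Dilute limit

Constants in this section may depend on the periods and on $b$. For $\eta,\Gamma>0$, minimizers of $E_\eta$ exist by the direct method, since $K_\eta$ is bounded and $n^{5/2}$ dominates $n^2$. Set

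$$
E'_\eta=E_\eta-\frac1{2\eta^2},\qquad E_*=\frac4{3\pi}-\frac\kappa2+\frac{4\Gamma}{15}.
$$

*Upper bound.* Let $\rho$ be smooth and supported away from the walls, with $\langle\rho\rangle_x=0$ and $1+\rho>0$. Use the trial density

$$
c_\eta^2\tanh^2\!\big[\min(y,\pi-y)/\eta^2\big]+\rho ,
$$

with normalization $c_\eta=1+O(\eta^2)$. The two wall layers contribute $4/(3\pi)$, and $\langle\rho K_\eta\rho\rangle\to\langle u_y^2+bu_z^2\rangle$. Thus $E'_\eta\to E_*+F[1+\rho]$.

Any state of finite $F$ can be approximated by such states. Multiply $u$ by a cutoff in $y$ with values in $[0,1)$, and then mollify. By convexity neither step increases $\langle\psi_x^2\rangle$ or $\langle h\rangle$, and the remaining terms converge. Hence

$$
\limsup\,\min E'_\eta\le E_*+\inf F .\tag{S1}
$$

*A priori bounds.* Let $m=\langle n\rangle_x$, let $\bar m(y)$ be its $z$ average, and let $T=\langle\psi_x^2\rangle_x$. At $k=0$ we have $K_\eta\ge b/\eta^2$, and $K_\eta=1/\eta^2$ if also $q_z=0$. Therefore

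$$
\langle nK_\eta n\rangle\ge\frac{1+\|\bar m-1\|^2+b\|m-\bar m\|^2}{\eta^2}+\langle(n-m)K_\eta(n-m)\rangle .\tag{S2}
$$

On each line, $\max n\le m+\ell\sqrt{mT}$. For any $\Lambda>0$ this gives $\Lambda\langle n^2\rangle_x\le T+C_\Lambda(m^2+m^3)$. We also have the pointwise bound $\Lambda n^2\le\Gamma n^{5/2}+\Lambda^3n/\Gamma^2$. Use the first bound for $m\le2$. For $m>2$ use the better of the two, together with $\min(m^3,m/\Gamma^2)\le m^2/\Gamma$. The result is

$$
\Lambda\langle n^2\rangle_x\le T+\Gamma\langle n^{5/2}\rangle_x+C_\Lambda\big[1+(1+\Gamma^{-1})(m-1)^2\big].\tag{S3}
$$

Take $\Lambda=4\kappa+8$ and insert one eighth of (S3) into $E'_\eta$. Since $\Gamma\gg\eta^2$, the $(m-1)^2$ term is absorbed by (S2). By (S1), the following quantities are then bounded for ground states:

$$
\|\psi_x\|^2,\quad \|n\|^2,\quad\Gamma\langle n^{5/2}\rangle,\quad\eta^{-2}\|m-1\|^2,\quad\langle(n-m)K_\eta(n-m)\rangle .
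$$

*Compactness.* Integrate (S3) over the lines with $m>2$, on which $1\le(m-1)^2$. Their contribution to $\|n\|^2$ is at most $C/\Lambda+o(1)$ for every $\Lambda$, so it tends to zero.

On the other lines, the Fourier coefficients in $x$ obey $|n_k|\le2\sqrt{2T}/|k|$. The harmonics with $|k|>N$ therefore carry weight at most $C/N$.

For $0<|k|\le N$ and $|{\bf q}|\ge Q$ we have $K_\eta\ge bQ^2/(N^2+\eta^2Q^2)$. These components carry weight at most $C(N^2/Q^2+\eta^2)$. Finally, $m\to1$ in $L^2$. A subsequence of densities thus converges in $L^2$ to some $n$ with $\langle n\rangle_x=1$.

*Lower bound.* Fatou's lemma in Fourier space bounds the lower limit of the last term of (S2) from below by $\langle u_y^2+bu_z^2\rangle$. Here $u$ is extended by zero outside the slab, so finiteness forces $u=0$ at the walls. The term $\langle n^2\rangle$ converges. The LHY term and $\|\psi_x\|^2$ are lower semicontinuous.

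It remains to treat the wall layers, for which we use the standard estimate [18]. The function $p=\sqrt{\bar m}$ vanishes at both walls and reaches 1 in between. Also $\|\psi_y\|\ge\|p'\|$. Hence

$$
\frac{\eta^2}2\|\psi_y\|^2+\frac{\|\bar m-1\|^2}{2\eta^2}\ge\langle|p'|\,|1-p^2|\rangle\ge\frac4{3\pi}.
$$

So $\liminf E'_\eta\ge E_*+F[n]$, and by (S1) the limit $n$ minimizes $F$.

*Superfluid fraction.* Dropping $\nabla_\perp\phi$ and minimizing line by line gives $f_s\ge f[n_\eta]$. Since $\psi_\eta\to\psi$ in $L^2$ with $\partial_x\psi_\eta$ bounded, a subsequence converges uniformly on almost every line. Fatou's lemma then gives $\liminf f_s\ge f[n]$.

Conversely, $\limsup f_s\le\langle n(1+\phi_x)^2\rangle$ for every smooth $\phi$. For $a>0$, approximate the bounded choice $1+\phi_x=(n+a)^{-1}/\langle(n+a)^{-1}\rangle_x$ by smooth ones. This gives $\limsup f_s\le f[n+a]$, which tends to $f[n]$ as $a\to0$. ∎

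## SM 2. Order of the transition

In this section all constants are absolute. In particular they do not depend on $\ell$.

**Lemma.** For $0\le\Gamma\le3/2$, every $z$-independent state obeys $F_0\ge cW^2/(1+W)$.

Since $F_0$ is affine in $t$, it suffices to prove $W\le C(\sqrt{F_0}+F_0)$ for $t=1$ and for $t=0$.

For $t=1$, Eq. (5) gives $\langle\chi^4\rangle\le20F_0/7$. Since $\rho=2\chi+\chi^2$, we have $W\le8\langle\chi^4\rangle^{1/2}+2\langle\chi^4\rangle$, which is the claim.

For $t=0$, set $d=\psi_x+u\psi$ and write $u=s(x)\sin y+v$, with $v$ orthogonal to $\sin y$ at each $x$. Define

$$
X=\|d\|^2+\|v\|^2,\qquad Y=\|s\|^2,\qquad R=\sqrt X\,(1+\sqrt Y)+X .
$$

Because $\langle u_y^2-u^2\rangle\ge3\|v\|^2$, we have $X\le2F_0$. Because $u_x\ge-1$, we have $s'\ge-4/\pi>-2$. We show that $Y\le CR$. The idea is that $d=v=0$ would force $s$ to oscillate harmonically while $s^2$ stays constant.

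*Step 1: two weak equations.* We have $\psi d=\frac12u_{xx}+u+uu_x$. For bounded $\varphi(y)$ and periodic $G(x)$, it follows that

$$
\big\langle\varphi\,[\,u(\tfrac12G''+G)-\tfrac12u^2G'\,]\big\rangle=\langle\varphi G\psi d\rangle .
$$

Call $G$ admissible if $|G'|\le C$ and $\|G\|+\|G''\|\le C(1+\sqrt Y)$. For such $G$,

$$
\langle nG^2\rangle=\|G\|^2-2\langle uGG'\rangle\le C(1+X+Y).
$$

The right-hand side of the tested equation is thus at most $CR$ in modulus, and so is every term containing $v$. As $\sin y$ and $\sin^2y$ are linearly independent, we can choose $\varphi$ orthogonal to either one and not to the other. This yields

$$
|\langle s\,(G''+2G)\rangle|\le CR,\qquad|\langle s^2G'\rangle|\le CR .\tag{S4}
$$

For $0\le r\le\lambda$, define

$$
D_rs(x)=s(x+r)-s(x)\cos k_cr-s(x+\lambda/4)\sin k_cr .
$$

The corresponding combination of three delta functions annihilates $e^{\pm ik_cx}$. It therefore equals $H''+2H$ for a function $H$ supported in $[0,\lambda]$ and Lipschitz uniformly in $r$. Taking $G=H*g$ in (S4) gives

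$$
|\langle g\,D_rs\rangle|\le CR .\tag{S5}
$$

This $G$ is admissible if $|g|\le1$, or if $|g'|\le2$ and $\|g\|\le\sqrt Y$.

*Step 2: large amplitudes.* Let

$$
p=(s-\lambda/2)_+,\qquad g(x)=\inf_{r\ge0}\,[\,p(x-r)+2r\,].
$$

Since $p'\ge-2$, we have $|g'|\le2$ and $0\le g\le p$. Moreover, $p(x)\ge2a$ implies $g(x+a/2)\ge a$. Comparing the measures of level sets gives $\|p\|^2\le4\|g\|^2$.

On the support of $g$,

$$
D_{\lambda/2}s=s(x+\lambda/2)+s(x)\ge2s(x)-\lambda=2p\ge2g .
$$

So (S5) yields $\|p\|^2\le CR$. The same argument applies to $-s(-x)$. If $\bar s$ denotes $s$ clipped to $[-\lambda,\lambda]$, it follows that

$$
\langle|s-\bar s|\rangle+\langle s^2-\bar s^2\rangle\le CR .\tag{S6}
$$

*Step 3: small amplitudes.* Taking $g=\operatorname{sign}D_rs$ in (S5) and using (S6) gives $\langle|D_r\bar s|\rangle\le CR$.

Next choose $G'(x)=\int_0^\lambda e^{2ik_cr}g(x-r)\,dr$ with complex $|g|\le1$. The kernel has zero mean, so $G$, $G'$ and $G''$ are all bounded. The second bound in (S4), together with (S6), gives

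$$
\Big\langle\Big|\int_0^\lambda e^{2ik_cr}\,\bar s(x+r)^2\,dr\Big|\Big\rangle\le CR .
$$

Since $\bar s$ is bounded, we may replace $\bar s(x+r)$ by $\bar s(x)\cos k_cr+\bar s(x+\lambda/4)\sin k_cr$ at a cost of $CR$. The modulus of the integral then equals $\frac\lambda4[\bar s(x)^2+\bar s(x+\lambda/4)^2]$. Hence $\|\bar s\|^2\le CR$, and $Y\le CR$ by (S6).

Absorbing the term $\sqrt{XY}$ gives $Y\le C(\sqrt X+X)$. Finally,

$$
W=2\|u\|^2-2\langle u\psi d\rangle\le3\|u\|^2+\|d\|^2\le C(X+Y),
$$

where we used $\|u\psi\|=\|u\|$. This proves the Lemma. ∎

*Proof of Theorem 2.* The Lemma gives

$$
F\ge \frac{cW^2}{1+W}-\frac{\tau W}{2}.
$$

For $\tau\le0$ this is positive unless $W=0$, which proves (a). A ground state has $F\le F[1]=0$. For $0<\tau\le c$ the same bound therefore gives $W\le C\tau$ and $F\ge-C\tau^2$.

The trial state $\rho=\alpha\sin y\cos kx$, with $\alpha\le1/2$ and $(k/2-1/k)^2\le\tau/2$, has $F<0$ for small $\alpha$. This proves (b). For $\tau\le\tau_0$ it obeys $F\le-\tau\alpha^2/16+C\alpha^4$, so $\min F\le-c\tau^2$. Since $F\ge-\tau W/2$, we also get $W\ge c\tau$. ∎

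*End of the mean-field window.* At $\Gamma=0$, take $n=1+(\nu(x)-1)\sin y$. Here $\nu$ is the $\operatorname{sech}^2$ soliton of mass $\ell$ for the one-dimensional coupling $g_1=\pi\kappa/4$, whose energy per length is $-g_1^2\ell^2/24$. Convexity gives $\langle\psi_x^2\rangle_x\le\sin y\,\langle(\partial_x\sqrt\nu)^2\rangle_x$. For large $\ell$, $u/\sin y$ is a sawtooth with mean square $\ell^2/12$. Hence

$$
F\le\Big(1-\frac{\pi\kappa^2}{4}\Big)\frac{\ell^2}{48}+o(\ell^2).
$$

For $\kappa>2/\sqrt\pi$ the energy per molecule is therefore unbounded below as $\ell\to\infty$. This trial state is not optimal, so the true window is narrower.

## SM 3. Superfluid fraction and structure factor

*Proof of Theorem 3(a).* Compare a ground state with $n_a=(1-a)n+a$ for $0<a<1$. The term $\psi_x^2/2$ decreases pointwise by

$$
\frac{a\,n_x^2\,[1+(1-a)n]}{8\,n\,n_a}\ge\frac a8\,\frac{n_x^2}{(n+a)^2}.
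$$

The LHY and dipolar terms do not increase. The attractive term increases by at most $a\kappa W$. Minimality therefore gives $\|\partial_x\ln(n+a)\|^2\le8\kappa W$. Letting $a\to0$, we find that $n>0$ on almost every line and that $\|\partial_x\ln n\|^2\le8\kappa W$.

On each line $\max n\ge1$, so

$$
\langle1/n\rangle_x^{-1}\ge\min n\ge\exp\!\big[-\tfrac\ell2\langle|\partial_x\ln n|\rangle_x\big].
$$

Averaging over $y$ with Jensen's inequality gives $f\ge e^{-\ell\sqrt{2\kappa W}}$. On every modulated line $\langle1/n\rangle_x>1$, so $f<1$. ∎

*Proof of Theorem 3(b).* Let $Z=u-i\sqrt2\chi$. Since $u_x=2\chi+\chi^2$,

$$
(\partial_x-ik_c)Z=\chi^2-i\sqrt2\,(\psi_x+u).
$$

A ground state has $F_0\le\tau W/2$. Equation (5) then gives

$$
\|(\partial_x-ik_c)Z\|^2=\langle\chi^4\rangle+2\|\psi_x+u\|^2\le\frac{4F_0}{t}\le\frac{3\tau W}{\Gamma}.
$$

Let $\Pi$ project onto $\big||k|-k_c\big|>\zeta$. Then $\|\Pi\chi\|^2\le\frac12\|\Pi Z\|^2\le3\tau W/(2\Gamma\zeta^2)$. Therefore

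$$
\|\Pi\rho\|^2\le8\|\Pi\chi\|^2+2\langle\chi^4\rangle\le\Big(6+\frac{12}{\zeta^2}\Big)\frac{\tau W}{\Gamma}.\qquad∎
$$

## SM 4. The periodic ground state

We first construct a periodic family by Lyapunov–Schmidt reduction. We then show that every ground state belongs to it.

*Step 1: the periodic family.* Let $e=\sin y\cos k_cx$, and let $\mathcal L=-\partial_y^2$ with Dirichlet conditions. We seek $\rho=\sum_{j\ge1}\rho_j(y)\cos jk_cx$, with component $\alpha e$ along $e$, that solves

$$
-\frac{\psi_{xx}}{2\psi}-\kappa\rho+\Gamma h'(n)+(-\partial_x^2)^{-1}\mathcal L\rho=\mu(y)+\mu_1e .\tag{S7}
$$

The multipliers $\mu(y)$ and $\mu_1$ enforce the constraints.

On the $j$th harmonic, the linear part of (S7) is $j^2/2-1-\tau+\mathcal L/(2j^2)$. For $j\ge2$ and small $\tau$, its inverse on continuous functions has norm at most $C/j^2$, by the maximum principle. For $j=1$ it is boundedly invertible on the complement of $\sin y$.

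The nonlinear part is analytic and at least quadratic. It maps a neighborhood of zero in the norm $\sum_jj^2\sup|\rho_j|$ into the algebra with norm $\sum_j\sup|\rho_j|$. The implicit function theorem therefore gives a solution $n_\alpha=1+\alpha e+O(\alpha^2)$, analytic in $(\alpha,\tau)$. Translation by $\lambda/2$ reverses the sign of $\alpha$, so $F[n_\alpha]$ and $f[n_\alpha]$ are even in $\alpha$.

*Step 2: its energy.* Use the expansions

$$
\frac{\psi_x^2}{2}=\frac{\rho_x^2}{8}(1-\rho+\rho^2-\dots),\qquad
h=\frac{\rho^2}2+\frac{\rho^3}{12}-\frac{\rho^4}{96}+\dots .
$$

With $\rho_1=\alpha\sin y$, the terms of order $\alpha^4$ at $\tau=0$ are

$$
\frac1{32}\Big\langle\rho_2(8+\mathcal L)\rho_2-2(3-\Gamma)\rho_1^2\rho_2+\Big(1-\frac\Gamma8\Big)\rho_1^4\Big\rangle .
$$

They are stationary at $\rho_2=(3-\Gamma)\alpha^2\,\Phi$, where

$$
\Phi=(8+\mathcal L)^{-1}\sin^2y=\frac1{16}-\frac{\cos2y}{24}-\frac{\cosh[\sqrt8\,(y-\pi/2)]}{48\cosh(\sqrt2\pi)} .
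$$

Direct integration gives

$$
\langle\Phi\sin^2y\rangle=\frac1{24}-\frac{\tanh(\sqrt2\pi)}{288\sqrt2\,\pi},\qquad\langle\sin^4y\rangle=\frac38 .
$$

Hence

$$
F[n_\alpha]=-\frac{\tau\alpha^2}{8}+\beta\alpha^4+O(\tau\alpha^4+\alpha^6),\tag{S8}
$$

with $\beta$ as in Eq. (8). For small $\tau>0$, the only small nonzero critical points have $\alpha^2=\tau/(16\beta)+O(\tau^2)$. Also $f[n_\alpha]=1-\alpha^2/4+O(\alpha^4)$.

*Step 3: identification.* Let $n$ be a ground state for $\ell=J\lambda$. Translate it so that its component along $\sin y\sin k_cx$ vanishes, and let $\alpha e$ be its component along $e$. By Theorem 2, $\alpha=O(\sqrt\tau)$. Set

$$
\sigma=n-n_\alpha,\qquad U=u-u_\alpha,\qquad w=\psi/\psi_\alpha .
$$

The difference $\sigma$ has zero mean on each line and is orthogonal to both critical modes. Equation (S7) therefore removes the terms linear in $\sigma$, leaving the exact identity

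$$
2\big(F[n]-F[n_\alpha]\big)=\big\langle n_\alpha w_x^2+U_y^2-\kappa\sigma^2+2\Gamma\,[h(n)-h(n_\alpha)-h'(n_\alpha)\sigma]\big\rangle .\tag{S9}
$$

The left-hand side is non-positive, and the square bracket is non-negative.

Suppose that $N=\|\sigma\|>0$ along a sequence $\tau\to0$. By (S9), $w_x/N$ and $U_y/N$ are bounded in $L^2$. Since $\langle w^2\rangle_x\le C$ on every line, we have $\langle|\partial_xw^2|\rangle_x\le C\langle w_x^2\rangle_x^{1/2}$. The harmonics of $(w^2-1)/N$ with $|k|>K$ thus carry weight at most $C/K$. The same holds for $\sigma/N=n_\alpha(w^2-1)/N$ up to $o(1)$, because $n_\alpha\to1$ uniformly. Each lower harmonic of $\sigma/N$ is bounded in $H^1_0(0,\pi)$, by the bound on $U_y$.

A subsequence of $\sigma/N$ therefore converges in $L^2$ to some $\sigma^*=U^*_x$. This limit has norm one and is orthogonal to the critical modes. Since $w\to1$ in measure, $(w-1)/N\to\sigma^*/2$ in $L^2$.

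Divide (S9) by $N^2$. Use lower semicontinuity for the gradient terms, Fatou's lemma for the square bracket, and $\kappa-\Gamma\to1$. We obtain

$$
\big\langle\tfrac14(\sigma^*_x)^2+(U^*_y)^2-(\sigma^*)^2\big\rangle\le0 .
$$

But the symbol $k^2/4+j^2/k^2-1$ of this form is strictly positive except at $|k|=k_c$, $j=1$. This is a contradiction.

Thus $n=n_\alpha$ for all sufficiently small $\tau>0$. Its amplitude is nonzero by Theorem 2 and is a critical point of (S8). This gives Eq. (7) and uniqueness up to translation. ∎
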